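\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
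\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Gluing theory without positivity]{Gluing theory without positivity for slc pairs in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textsc{Abstract.} Over a finite field, or an algebraic extension of one, Koll\'ar's gluing theory requires no positivity of the log canonical divisor. We prove that every quasi-projective lc threefold with a gluing involution is the normalization of an slc pair. In any dimension, a projective lc pair with a gluing involution is the normalization of a projective slc pair exactly when the involution preserves the restriction of some ample class. Both results hold for every $p$, and both fail over every other perfect field of characteristic $p$. Over an arbitrary perfect field we determine the obstruction to the existence of the quotient. The proofs use neither the Minimal Model Program nor resolution of singularities beyond dimension two.
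\end{quote}

\tableofcontents

\section{Introduction}

Semi-log canonical (slc) pairs entered moduli theory in \cite{KSB}, and they are usually studied through their normalizations. Suppose that the nodes of an slc pair are separable, which is automatic in characteristic $\neq 2$. Its normalization is then a log canonical (lc) pair $(X,D+\Delta)$, where $D$ is the conductor. The normalization $\nu\colon D^\nu\to D$ carries an involution $\tau$ that preserves $\Diff_{D^\nu}\Delta$ and is not the identity on any component. We call any triple $(X,D+\Delta,\tau)$ with these properties, with $D$ reduced and $X$ quasi-projective, a \emph{gluing datum}. Gluing theory asks which data come from slc pairs.

In characteristic $0$, Koll\'ar proved that this is so when $X$ is proper and $K_X+D+\Delta$ is ample \cite[5.13]{Kol13}. Posva obtained the same statement for threefolds over perfect fields of characteristic $p>5$ \cite[Theorem 3]{Pos}. He also showed that surfaces can be glued without any properness or positivity assumption \cite[Theorem 1]{Pos}. In view of the examples of \cite[\S 9.4]{Kol13}, this looked specific to dimension two. Related work treats families of surfaces in mixed characteristic \cite{PosMixed}, base change of locally stable families \cite{BP}, and abundance for slc threefolds in characteristic $p>42$ \cite{Qin}.

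The purpose of this article is to remove the ampleness of $K_X+D+\Delta$. We place no restriction on the dimension or on $p$.

\subsection{Gluing without positivity}

\subsubsection{Gluing for threefolds}
Over a finite field, threefolds behave as well as surfaces.

\begin{thmintro}\label{intro:threefolds}
Let $k$ be an algebraic extension of $\bF_p$. Normalization is a bijection
\[
\begin{pmatrix}\text{Slc threefold pairs with separable nodes}\\ \text{and quasi-projective normalization}\end{pmatrix}
\overset{1:1}{\longrightarrow}
\begin{pmatrix}\text{All gluing data}\\ \text{of dimension three}\end{pmatrix}.
\]
\end{thmintro}

Over these fields, properness, ampleness and the bound $p>5$ can therefore all be removed from \cite[Theorem 3]{Pos}. Inseparable nodes in characteristic $2$ impose no further condition, see Remark \ref{rem:insep}.

\subsubsection{Gluing in every dimension}
From dimension four on, some hypothesis is needed (Example \ref{ex:fourfold}). For projective pairs, the obvious necessary condition is sufficient.

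\begin{thmintro}\label{intro:polarized}
Let $k$ be an algebraic extension of $\bF_p$. In every dimension, normalization is a bijection
\[
\begin{pmatrix}\text{Projective slc pairs}\\ \text{with separable nodes}\end{pmatrix}
\overset{1:1}{\longrightarrow}
\begin{pmatrix}\text{Projective gluing data }(X,D+\Delta,\tau)\text{ such that}\\ \tau^*\nu^*H\equiv\nu^*H\text{ for some ample }H\text{ on }X\end{pmatrix}.
\]
\end{thmintro}

The condition on the right is automatic when $K_X+D+\Delta$ is ample or anti-ample. Thus slc Fano pairs are classified by their normalizations, just as stable pairs are. The hypothesis on $k$ is optimal: over any other perfect field of characteristic $p$, both theorems fail for $X=\bP^3$ (Example \ref{ex:fano}).

\subsubsection{Gluing over a perfect field}
Both results come from a general criterion. To each lc center $Z\subset D$ we attach a \emph{holonomy group} $\Hol(Z)$. It consists of birational self-maps of a canonical finite cover of $Z$ (Definition \ref{def:hol}).

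\begin{thmintro}[Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $(X,D+\Delta,\tau)$ be a gluing datum of dimension $n$ over a perfect field of characteristic $p>0$. Then $(X,D,\tau)$ is the normalization of a demi-normal variety if and only if $\Hol(Z)$ is finite for every lc center $Z\subset D$ with $1\le\dim Z\le n-2$.
\end{thmintro}

The resulting pair is slc if $k\subset\overline{\bF}_p$ and $X$ is projective (Proposition \ref{prop:slc}). It is also slc if $n=3$ and $p>5$, by the descent result of \cite[\S 5.3]{Pos}. In that case Theorem \ref{intro:criterion} replaces the hypotheses of \cite[Theorem 3]{Pos} by a necessary and sufficient condition. We expect the quotient to be slc whenever it exists, but we do not prove this in general.

\subsection{Springs in every dimension}
The overall strategy is Koll\'ar's: one replaces each lc center by a finite cover, its \emph{spring}, on which the gluing acts by automorphisms \cite[\S 4.5, \S 5]{Kol13}. In \cite{Kol13}, and for threefolds in \cite[\S 5.2]{Pos} (see also \cite{FW}), springs are obtained from dlt models and $\bP^1$-links. We use instead \emph{flags}, which are chains of divisorial valuations of log discrepancy zero (Definition \ref{def:flag}).

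\begin{thmintro}[Theorem \ref{thm:spring}]
Let $Z$ be an lc center of an lc pair over a perfect field of characteristic $p>0$. The algebraic closure of $k(Z)$ in the residue field of a maximal flag over $Z$ is a finite normal extension of $k(Z)$. Up to isomorphism, it does not depend on the flag.
\end{thmintro}

This extension can be inseparable. We need to control its inseparable part too, so that the holonomy groups act on varieties of finite type.

The main tool is an integrality statement, Theorem \ref{thm:integrality}. It is a version, for a Rees algebra that need not be Noetherian, of the fact that two Cartier boundary divisors of an lc pair cross transversally in codimension two. Several ingredients of the proof come from elsewhere. Our log discrepancy is Temkin's K\"ahler seminorm \cite{Tem}; see \cite{Can} for another approach through the Frobenius. Comparing two valuations by means of the filtration that one induces on the graded ring of the other is familiar from K-stability, as in \cite{XZ}. The Wronskian estimate is modelled on the classical one for curves \cite{SV}. The use of finite fields to make gluing obstructions torsion goes back to Keel \cite{Keel}.

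\section{Preliminaries}

\subsection{Conventions and notations}
Throughout, $k$ is a perfect field of characteristic $p>0$. A \emph{variety} is a separated, reduced, equidimensional $k$-scheme of finite type, possibly disconnected. For pairs, differents and demi-normality we follow \cite{Kol13}. Boundaries are effective $\bQ$-divisors, and log canonicity is tested on all divisorial valuations. The irreducible components of an lc pair count as lc centers. We fix an algebraically closed extension $\Omega/k$ of infinite transcendence degree.

A \emph{function field} is a finitely generated extension $K/k$, and valuations are trivial on $k$. If $K$ has transcendence degree $N$, a \emph{prime divisor} of $K$ is a valuation $v\colon K^*\twoheadrightarrow\bZ$ whose residue field $\kappa(v)$ has transcendence degree $N-1$. Its positive multiples are the \emph{divisorial} valuations. By Abhyankar's inequality, the restriction of a divisorial valuation to a subfield containing $k$ is divisorial or trivial. Given a ring map $R\to K$, we say that $v$ is \emph{centered on $R$} if it is non-negative on $R$. Its center is then the prime $\fp_v=\{f\in R\mid v(f)>0\}$, or the corresponding closed set.

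\subsection{Quotients by finite equivalence relations}
Let $(X,D+\Delta,\tau)$ be a gluing datum. We denote by $R(\tau)$ the equivalence relation on $X$ generated by $\nu(w)\sim\nu(\tau w)$. The following results are contained in \cite[Theorem 6, Corollary 48]{Kol12} and \cite[\S\S 2.3, 3.1, 3.4]{Pos}, which extend \cite[5.3, 5.8, 5.18]{Kol13}.

\begin{fact}\label{fact:quotient}
Assume that $R(\tau)$ is finite.
\begin{enumerate}
\item There is a finite geometric quotient $\pi\colon X\to Y$. The variety $Y$ is demi-normal with separable nodes and normalization $(X,D,\tau)$, and it is proper if $X$ is. Its regular functions are those of $X$ whose pullback to $D^\nu$ is $\tau$-invariant.
\item Let $\Delta_Y=\pi_*\Delta$ and let $m$ be even and sufficiently divisible. The local sections of $\omega_Y^{[m]}(m\Delta_Y)$ are those of $\omega_X^{[m]}(mD+m\Delta)$ with $\tau$-invariant residue. Moreover $K_Y+\Delta_Y$ is $\bQ$-Cartier away from a closed set of codimension at least three.
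\end{enumerate}
Conversely, a demi-normal variety with separable nodes is the quotient of its normalization by $R(\tau)$, and for an slc pair $\tau$ preserves the different.
\end{fact}

\begin{lemma}\label{lem:finite}
Let $X_\infty\subset X$ be the set of images of those $\Omega$-points whose $R(\tau)$-class is infinite. Then $X_\infty$ contains the generic points of its closure. If $X_\infty=\emptyset$, then $R(\tau)$ is finite.
\end{lemma}
\begin{proof}
Let $R_j\subset X\times X$ be the set of pairs joined by at most $j$ elementary identifications. It is closed, and finite over both factors. The sets $X_j=\mathrm{pr}_1(R_{j+1}\setminus R_j)$ are constructible and decreasing, and their intersection is $X_\infty$. Their closures stabilize, and the generic points of the stable closure lie in every $X_j$. If this closure is empty, then $R_j=R_{j+1}=R(\tau)$ for some $j$.
\end{proof}

\subsection{Some results from algebra}

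\begin{fact}[Izumi's theorem \cite{Rees}]\label{fact:izumi}
Let $(R,\fm)$ be a normal local domain essentially of finite type over $k$, and $v$ a prime divisor of its fraction field with center $\fm$. Then $v\le C\ord_\fm$ on $R$ for some constant $C$.
\end{fact}

\begin{fact}[{\cite[1.2.1, 1.3.1]{Ber}}]\label{fact:spectral}
Let $B$ be a domain and $t\in B$ a non-zero non-unit. For $h\in B[1/t]$ put $o(h)=\sup\{j\mid h\in t^jB\}$. The set $\sM$ of semivaluations $\gamma\colon B[1/t]\to\bR\cup\{\infty\}$ with $\gamma\ge o$ is non-empty and compact for pointwise convergence, and $\lim_j o(h^j)/j=\min_{\gamma\in\sM}\gamma(h)$.
\end{fact}

\begin{fact}[Fujita approximation {\cite[Theorem 6.2]{CI}}]\label{fact:fujita}
Let $K/F$ be a finitely generated extension of arbitrary fields. Let $V_\bullet\subset K[T]$ be a graded $F$-subalgebra contained in a finitely generated one, such that $\dim V_j/j^d$ lies between two positive constants for $j\gg0$. Then $\lim_j\dim V_j/j^d$ exists. It is the supremum of $\limsup_j\dim U_j/j^d$ over the finitely generated graded subalgebras $U_\bullet\subset V_\bullet$.
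\end{fact}

\section{Valuations and pluriforms}

\subsection{Log discrepancies and flags}\label{sec:flags}
Let $K$ be a function field of transcendence degree $N$. A \emph{pluriform of weight $c$} is an element of $(\Omega^N_{K/k})^{\otimes c}$. For $g=(g_1,\dots,g_N)\in(K^*)^N$ we write $dg=dg_1\wedge\dots\wedge dg_N$ and $\dlog g=dg/(g_1\cdots g_N)$. We have $dg\ne0$ exactly when $g$ is a $p$-basis. A $p$-basis is \emph{adapted} to a prime divisor $v$ if $g_1$ is a uniformizer and $g_2,\dots,g_N$ lift a $p$-basis of $\kappa(v)$.

Fix a pluriform $\omega\neq0$ of even weight $m$. For a pluriform $\eta$ of weight $c$ and a real valuation $v$, set
\[
\langle\eta\rangle=\eta^{\otimes m}/\omega^{\otimes c}\in K,\qquad v(\eta)=\tfrac1m v(\langle\eta\rangle),\qquad A(v)=-\inf_g v(\dlog g).
\]
The form $\dlog g$ has at most a simple pole along a prime divisor $v$, and it has one if $g$ is adapted. So in that case the infimum is attained at adapted bases, and $A(v)$ is the usual log discrepancy. If $A(v)=0$, the Poincar\'e residue $\omega_v$ is a non-zero pluriform of weight $m$ on $\kappa(v)$. On $K(x)$ we abbreviate $\omega\wedge(\dlog x)^{\otimes m}$ to $\omega\wedge\dlog x$.

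\begin{notation}\label{not:R}
Let $(R,\fm)$ be the local ring of an lc pair $(X,\Theta)$ at an arbitrary point, with fraction field $K$. Let $\omega$ be a local generator of $\omega_X^{[m]}(m\Theta)$, with $m$ even. Let $\Spec R_0$ be an affine neighborhood on which $\omega$ is a generator.

Consider a function field that is an $R$-algebra, with a pluriform on it. We call the pluriform \emph{lc} if $A\ge0$ for all prime divisors centered on $R_0$. An \emph{lc place} is a prime divisor centered on $R$ with $A=0$. By hypothesis $\omega$ is lc on $K$.
\end{notation}

Let $u$ be a prime divisor of a function field, and $\mu$ a prime divisor of $\kappa(u)$. By resolution of excellent surfaces \cite{Lip}, any finite subset of the ring of the composite valuation lies in a regular two-dimensional local ring $\sO$ of a model, dominated by that valuation, with parameters $\varpi,z$ such that
\begin{equation}\label{eq:chart}
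u=\ord_\varpi,\qquad \sO/\varpi\sO=\sO_\mu .
\end{equation}

\begin{lemma}\label{lem:adjunction}
Let $u$ be an lc place of an lc pluriform $\omega$. Then $\omega_u$ is lc. If $\mu$ is an lc place of $\omega_u$, there is an lc place $w$ of $\omega$ with $\kappa(w)=\kappa(\mu)(x)$ as $R$-algebras and $\omega_w=\omega_\mu\wedge\dlog x$.
\end{lemma}
\begin{proof}
Let $\mu$ be any prime divisor of $\kappa(u)$ centered on $R_0$. Take $\sO$ as in \eqref{eq:chart} containing the image of $R_0$, and units $g'$ of $\sO$ lifting a $p$-basis of $\kappa(\mu)$. Since $A(u)=0$, the function $\langle\dlog(\varpi,z,g')\rangle$ is a unit at $u$. Blowing up replaces $\varpi$ by $\varpi/z$ and leaves this function unchanged. After finitely many blow-ups it is a unit of $\sO$ times $z^a$.

Let $w$ be the order of vanishing at the closed point of $\sO$. The basis $(z,\varpi/z,g')$ is adapted to $w$, so $A(\mu)=-a/m=A(w)\ge0$. If $a=0$, take $x$ to be the residue of $\varpi/z$.
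\end{proof}

\begin{definition}\label{def:flag}
A \emph{flag} of $R$ is a sequence $\phi=(u_1,\dots,u_r)$ with $r\ge0$, where $u_1$ is an lc place of $\omega$ and $u_{i+1}$ is an lc place of the iterated residue on $\kappa(u_i)$. We write $\kappa(\phi)$ and $\omega_\phi$ for the last field and pluriform. The \emph{center} of $\phi$ is the kernel $\fp_\phi$ of $R\to\kappa(\phi)$. The flag is \emph{maximal} if $\omega_\phi$ has no lc place.
\end{definition}

By Lemma \ref{lem:adjunction} and induction, every non-empty flag has an \emph{associated lc place} $u$ of $\omega$, with the same center, such that
\begin{equation}\label{eq:associated}
\kappa(u)=\kappa(\phi)(x_1,\dots,x_{r-1}),\qquad \omega_u=\omega_\phi\wedge\dlog x .
\end{equation}
So the centers of flags are exactly the lc centers.

We may view a flag as a composite valuation. Let $R\to R'$ be a local, essentially \'etale extension. The lifts of $\phi$ centered on $R'$ are unramified, and they correspond to the points of the finite non-empty set $\Spec(R'\otimes_R\kappa(\phi))$. They are flags of $R'$, and every flag of $R'$ is obtained in this way. We define the flags of the strict henselization $R^{\rm sh}$ as the lifts of flags of $R$. Each flag again has finitely many lifts, because $\kappa(\phi)$ is finitely generated. For a flag with center $\fm$, maximality depends only on $\omega_\phi$ and on the extension $\kappa(\phi)/(R/\fm)$, so it is preserved by lifting.

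\begin{lemma}\label{lem:torus}
Let $\omega_S$ be an lc pluriform on a function field $S$. Then $\omega_S\wedge\dlog x$ is lc on $S(x_1,\dots,x_l)$. If $\omega_S$ has no lc place, then every lc place $\gamma$ of $\omega_S\wedge\dlog x$ is trivial on $S$ and monomial in the $x_i$. In particular $\kappa(\gamma)$ is purely transcendental over $S$.
\end{lemma}
\begin{proof}
Using $p$-bases that contain the $x_i$, we get $A(\gamma)\ge A(\gamma|_S)\ge0$. This proves the first claim, and shows that $\gamma$ is trivial on $S$ in the second. After a monomial change of variables, $\gamma(x_1)\ge0$ and $\gamma(x_i)=0$ for $i>1$. Then $\gamma$ is an lc place of the smooth pair $(\mathbb{A}^1_S\times\mathbb{G}_m^{l-1},(x_1=0))$, so $\gamma=\ord_{x_1}$.
\end{proof}

\subsection{Non-divisorial valuations}
Log canonicity is a condition on divisors, but we will need it for arbitrary real valuations. Without resolution this requires an argument.

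\begin{proposition}\label{prop:real}
Consider an lc pluriform on a function field $L$, and a non-trivial real valuation $\gamma$ of $L$ centered on $R_0$.
\begin{enumerate}
\item If $\gamma$ is discrete and $A(\gamma)<\infty$, then $\gamma$ is divisorial.
\item $A(\gamma)\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $A(\gamma)<\infty$. Let $N$ be the transcendence degree of $L$.

\medskip
\textsc{Step 1: Almost orthogonal bases.}
Choose $g$ with $\gamma(\dlog g)\le-A(\gamma)+\epsilon$, and put $\delta_i=g_i\,\partial/\partial g_i$. Replacing $g_i$ by $f$ multiplies $\dlog g$ by $\delta_if/f$. Hence $\gamma(\delta_if)\ge\gamma(f)-\epsilon$ for all $f\in L$.

The projection of $L=\bigoplus_{I\in[0,p)^N}L^pg^I$ onto the summand of index $I$ is $\prod_i\big(1-(\delta_i-I_i)^{p-1}\big)$. It therefore lowers $\gamma$ by at most $N(p-1)\epsilon$. Iterating, we obtain for every power $q$ of $p$:
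\begin{equation}\label{eq:orth}
f=\sum_{I\in[0,q)^N}a_I^qg^I\quad\Longrightarrow\quad\gamma(a_I^qg^I)\ge\gamma(f)-N(q-1)\epsilon\ \text{ for all }I.
\end{equation}
If $\gamma$ is discrete we can take $\epsilon=0$. Then $L/L^p$ has an orthogonal basis, so $[\kappa(\gamma):\kappa(\gamma)^p]=p^{N-1}$. As $k$ is perfect, $p$-independent elements are algebraically independent. This proves (a).

\medskip
\textsc{Step 2: Taylor expansions.}
Suppose that $A(\gamma)<0$. Let $\theta\colon L\to L[[T_1,\dots,T_N]]$ be the $k$-algebra map that reduces to the identity modulo $(T)$ and sends $g_i$ to $g_i(1+T_i)$. Let $J\neq0$ be a multi-index, and choose $q$ with $|J|<q\le p|J|$. Since $\theta(a^q)\equiv a^q$ modulo $(T_1^q,\dots,T_N^q)$, the coefficient of $T^J$ in $\theta(f)$ is $\sum_I\binom IJa_I^qg^I$. By \eqref{eq:orth} its value is at least $\gamma(f)-Np\epsilon|J|$.

If $\epsilon$ is small, there is an element $\rho$ of a finite purely inseparable extension $L'/L$ with
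\[
Np\epsilon<\gamma(\rho)<-A(\gamma)/N .
\]
Replace each $T_i$ by $\rho T_i$. Call a series \emph{small} if its coefficients have positive values that tend to infinity. Then $\theta(f)=f\cdot(1+\text{small})$ for all $f\in L^*$.

\medskip
\textsc{Step 3: Passing to a divisor.}
Write $L=k(g,z)$. Let $P(g,z)=0$ be the irreducible equation over $k$, so that $P_z(g,z)\neq0$. Write $\langle\dlog g\rangle$ and a finite set of non-zero generators of the image of $R_0$ as quotients of non-zero elements $Q(g,z)$, for finitely many polynomials $Q$ over $k$.

Put $\tilde g_i=g_i(1+\rho T_i)$. Choose $\xi\in L^*$ of large value, and then a sufficiently long truncation $\tilde z\in L'[T]$ of $\theta(z)$. By Step 2 we have, in the polynomial ring $L'[T,Y]$,
\begin{align*}
P(\tilde g,\tilde z+\xi Y)&=\xi P_z(g,z)\cdot(Y+\text{small}),\\
Q(\tilde g,\tilde z+\xi Y)&=Q(g,z)\cdot(1+\text{small}).
\end{align*}
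The small polynomials occurring here have finitely many coefficients. The valuation $\gamma$ is positive on these coefficients, on $\rho$, and on $\langle\dlog g\rangle/\rho^{mN}$. Take a finitely generated subalgebra of the valuation ring of $\gamma$, with fraction field $L'$, that contains these elements and the image of $R_0$. Let $w$ be a prime divisor of $L'$ with the same center as $\gamma$ on this algebra.

Extend $w$ to $L'(T)$ as a Gauss valuation. By Hensel's lemma, the first polynomial has a root $Y_0$ of positive value in the completion. The assignment $g\mapsto\tilde g$, $z\mapsto\tilde z+\xi Y_0$ defines an embedding $\iota$ of $L$ into the finite extension $L'(T)(Y_0)$ of $L'(T)$. Hence $w'=w\circ\iota$ is divisorial or trivial. By the second identity, $w'$ and $w$ agree on the elements $Q(g,z)$. So $w'$ is centered on $R_0$, and $w'(\dlog g)=w(\dlog g)$.

The derivations $\partial/\partial T_i$ do not lower the valuation of the completion, and
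\[
\frac{\partial\,\iota(f)}{\partial T_i}=\frac{\rho}{1+\rho T_i}\,\iota(\delta_if).
\]
Thus $w'(\delta_if/f)\ge-w(\rho)$ for all $f\in L^*$. It follows that $w'(\dlog g')\ge w(\dlog g)-Nw(\rho)>0$ for every $g'$. So $w'$ is divisorial with $A(w')<0$, a contradiction.
\end{proof}

\subsection{Wronskians}
Let $K$ be any function field, of transcendence degree $N\geq1$, with a pluriform $\omega$ as above. Let $q$ be a power of $p$ and put $c=q^N(q-1)/2$. Given a $p$-basis $g$ and a family $e=(e_i)$ of $q^N$ elements of $K$, write $e_i=\sum_{I\in[0,q)^N}a_{iI}g^I$ with $a_{iI}\in K^q$, and set
\[
W(e)=\det(a_{iI})\,(dg)^{\otimes c}.
\]
This is alternating and $K^q$-multilinear in $e$. Signs will not matter, since $m$ is even.

\begin{lemma}\label{lem:W}
The pluriform $W(e)$ does not depend on $g$. Let $v$ be a prime divisor of $K$.
\begin{enumerate}
\item $W((ag^I)_I)=a^{q^N}(dg)^{\otimes c}$ for $a\in K$.
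\item If all $v(e_i)\ge0$, then $v(W(e))\ge c\,(1-A(v))$.
\item If $A(v)=0$, then $v(W(e))\ge\sum_iv(e_i)$.
\item Assume that $N\ge2$ and $A(v)=0$, and let $s$ be a uniformizer. Let $e$ be a family of $q^{N-1}$ elements of $\sO_v$, with residues $\bar e$. Then $s^{-mc}\langle W((e_is^j)_{i,\,0\le j<q})\rangle$ has residue $\langle W(\bar e)\rangle^q$, the latter taken with respect to $\omega_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi_i=1\otimes g_i-g_i\otimes1$. The $K$-bases $(1\otimes g^I)$ and $(\xi^I)$ of $K\otimes_{K^q}K$ differ by a unitriangular matrix. The graded ring of the ideal of the diagonal is the symmetric algebra of $\Omega^1_K$ modulo $q$-th powers, and $\xi_i$ maps to $dg_i$. The group $\mathrm{GL}_N$ acts on the determinant of this ring by a power of $\det$, and scalar matrices show that the exponent is $c$. This proves independence of $g$. Part (a) holds because the norm of $a$ over $K^q$ is $a^{q^N}$.

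For the rest take $g$ adapted to $v$. The $g^I$ are then orthogonal over $K^q$, so $v(a_{iI})\ge v(e_i)-I_1$. We also have $v(dg)=1-A(v)$ and $\sum_II_1=c$. This gives (c). It also gives (b), since $v(a_{iI})$ is divisible by $q$.

For (d) take $g_1=s$. Modulo $s^q$, the matrix of $(e_is^j)$ is block triangular, and each of its $q$ diagonal blocks is the matrix of $\bar e$. Finally $s^{-m}\langle dg\rangle$ has residue $\langle d\bar g_2\wedge\dots\wedge d\bar g_N\rangle$.
\end{proof}

\section{Springs of lc centers}

\subsection{An integrality theorem}\label{sec:integrality}
We use Notation \ref{not:R}. Fix an lc place $u$ of $\omega$, with uniformizer $\varpi$. For $0\neq f\in R$ put $\ini(f)=\overline{f/\varpi^{u(f)}}\cdot y^{u(f)}$. These elements span the graded ring $G=\mathrm{gr}_uR\subset\kappa(u)[y]$, whose fraction field is $\kappa(u)(y)$. We set
\[
L=\kappa(u)(y,t),\qquad\omega_L=\omega_u\wedge\dlog(y,t).
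\]
The pluriform $\omega_L$ is lc by Lemmas \ref{lem:adjunction} and \ref{lem:torus}. Choose a finitely generated graded $k$-subalgebra $G'\subset G$ with the same fraction field. Choose a homogeneous $0\ne h_0\in G'$ such that $G'[1/h_0,t^{\pm1}]$ is smooth and $\omega_L$ has neither zeros nor poles on it.

Let $\sF=\min(v_1,\dots,v_r)$, where the $v_l$ are positive integer multiples of lc places of $\omega$. For a non-zero homogeneous $h\in G$, define
\[
o_\sF(h)=\sup\{\sF(f)\mid f\in R,\ \ini(f)=h\},\qquad\hat o_\sF(h)=\lim_j o_\sF(h^j)/j .
\]
Notice that $h_0$ does not depend on $\sF$.

\begin{theorem}\label{thm:integrality}
For every non-zero homogeneous $h\in h_0G$ there is an lc place $\gamma$ of $\omega_L$ with the following properties.
\begin{enumerate}
\item We have $\gamma\ge o_\sF$ on homogeneous elements, and $\gamma(h)=\hat o_\sF(h)$. In particular $\hat o_\sF(h)$ is an integer.
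\item Suppose that $\sF=v$ is a single lc place. Let $a\in R^*$ be such that its image in $L$ is $\beta^{p^e}$ with $\beta\in L$, and its image in $\kappa(v)$ is a $p^{e+1}$-th power. Then the residue of $\beta$ is a $p$-th power in $\kappa(\gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N$ be the transcendence degree of $L$, and put $c=q^N(q-1)/2$.

\medskip
\textsc{Step 1: $\hat o_\sF$ is finite.}
Suppose that an lc place has center different from $\fm$. Choose a prime divisor $\mu$ of its residue field with center $\fm$, and a ring $\sO$ dominating $R$ as in \eqref{eq:chart}. On $R$, the place is at most $\ord_{\fm_\sO}$, which is a prime divisor with center $\fm$. So in all cases Fact \ref{fact:izumi} gives $\sF\le C\ord_\fm$.

If $u$ has center $\fm$, then $\ord_\fm\le u$. Otherwise we apply the same construction to $u$, with local equation $\varpi_1\in\sO$, and get
\[
\ord_\fm(f)\le\ord_{\fm_\sO}(f)\le u(f)+\mu\big(\overline{f/\varpi_1^{u(f)}}\big).
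\]
In both cases the bound depends only on $\ini(f)$ and is additive on products. Hence $\hat o_\sF<\infty$.

\medskip
\textsc{Step 2: The Rees algebra.}
On $K(s,t)$ consider the pluriform $\omega\wedge\dlog(s,t)$ and the valuations
\[
\tilde u\Big(\sum f_{ij}s^it^j\Big)=\min\big(u(f_{ij})+i\big),\qquad\tilde v_l\Big(\sum f_{ij}s^it^j\Big)=\min\big(v_l(f_{ij})+j\big).
\]
These are prime divisors with $A=0$, and their uniformizers are $s$ and $t$ respectively. We identify $\kappa(\tilde u)$ with $L$ by sending $\varpi/s$ to $y$. The residue of the pluriform is then $\omega_L$. Put
\[
\sR=\{f\in R[s^{\pm1},t^{\pm1}]\mid\tilde u(f)\ge0\text{ and }\tilde v_l(f)\ge0\text{ for all }l\},
\]
and let $B\subset L$ be the image of $\sR$. It is spanned by the elements $\ini(f)t^{-j}$ with $j\le\sF(f)$. So $B[1/t]=G[t^{\pm1}]$, and the $t$-adic order $o$ extends $o_\sF$. We define $\hat o$ accordingly. By Step 1, $t$ is not a unit of $B$.

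Let $(e_i)$ be a family of $q^N$ elements of $B$, with lifts $\tilde e_i\in\sR$, and put $\widetilde W=W((\tilde e_is^j)_{i,\,0\le j<q})$. The boundary $\Theta$ is effective, so $A\le1$ at every height one prime of the normal ring $R[s^{\pm1},t^{\pm1}]$. By Lemma \ref{lem:W}(b), the function $\langle\widetilde W\rangle$ lies in this ring, and $\tilde u(\widetilde W)$ and all $\tilde v_l(\widetilde W)$ are at least $qc$. Lemma \ref{lem:W}(d) now gives
\begin{equation}\label{eq:key}
\langle W((e_i))\rangle^q\in t^{mM}B,\qquad\text{where }M=\min_l\tilde v_l(\widetilde W)\ge qc .
\end{equation}

\medskip
\textsc{Step 3: Peak functions.}
Let $\sM$ be as in Fact \ref{fact:spectral}. Every $\gamma\in\sM$ satisfies $\gamma(t)=1$. By compactness and Zorn's lemma, there is a minimal closed set $\Sigma\subset\sM$ such that $\hat o(f)=\min_{\gamma\in\Sigma}\gamma(f)$ for all $f\in B[1/t]$. This is the usual construction of the Shilov boundary. Choose $\gamma\in\Sigma$ with $\gamma(h)=\hat o(h)$. By Step 1 we have $\gamma(h_0)<\infty$. Let $B_\gamma$ be the localization of $B[1/t]$ at the kernel $\gamma^{-1}(\infty)$.

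Let $g$ be a $p$-basis of $L$ such that $g_i\in B_\gamma$, $\gamma(g_i)\ge0$ and $\langle dg\rangle\in B_\gamma^*$. We claim that
\begin{equation}\label{eq:dagger}
\gamma(dg)\ge1 .
\end{equation}
Write $g_i=b_i/b_0$ with $b_0,\dots,b_N\in B$ and $\alpha:=\gamma(b_0)<\infty$. Fix $\epsilon>0$. Let $U\subset\Sigma$ be the open neighborhood of $\gamma$ formed by those $\gamma'$ with
\[
\gamma'(b_0)<\alpha+\epsilon,\qquad\gamma'(b_i)>\alpha-\epsilon\quad(0\le i\le N),\qquad\gamma'(dg)<\gamma(dg)+\epsilon .
\]
Here we also require a fixed denominator of $\langle dg\rangle$ to have finite value, so that the last condition makes sense.

By minimality of $\Sigma$, there is an $f$ with $\hat o(f)<\infty$ whose minimum is not attained on $\Sigma\setminus U$. Replacing $f$ by a power, we may assume that its values on $\Sigma\setminus U$ exceed $\hat o(f)+\alpha$. Pick $\gamma'\in U$ with $\gamma'(f)=\hat o(f)$, and put $\lambda=\hat o(f)+\alpha-\epsilon$. Considering $U$ and $\Sigma\setminus U$ separately, we get $\hat o(fb_i)>\lambda$ for all $i$. So there is a constant $C$ with $o((fb_i)^j)\ge j\lambda-C$ for all $i$ and all $j\ge0$. Set
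\[
a_q=(fb_0)^{Nq}\,t^{-\lfloor Nq\lambda-(N+1)C\rfloor}.
\]
Then $a_qg^I\in B$ for every $I\in[0,q)^N$, and $\gamma'(a_q)\le2N\epsilon q+O(1)$. Apply \eqref{eq:key} to the family $(a_qg^I)$ and evaluate at $\gamma'$. By Lemma \ref{lem:W}(a), for any choice of lifts,
\begin{equation}\label{eq:upper}
\frac{M}{qc}\le\frac{q^N}{c}\gamma'(a_q)+\gamma'(dg)\le\gamma(dg)+(4N+1)\epsilon+O(1/q).
\end{equation}
Letting $q\to\infty$ and then $\epsilon\to0$ proves \eqref{eq:dagger}.

\medskip
\textsc{Step 4: $\gamma$ is an lc place.}
The ring $B_\gamma$ contains the smooth algebra $G'[1/h_0,t^{\pm1}]$, whose fraction field is $L$. If the kernel of $\gamma$ is non-zero, it therefore defines a non-zero prime $\fq$ of this algebra. Choose $g$ in the algebra with $g_1\in\fq$, such that $dg$ generates the canonical module at $\fq$. Multiplying by powers of $t^p$, we arrange that all $\gamma(g_i)\ge0$. Since $\gamma(g_1)=\infty$, we may then replace $g_1$ by $t^{-pj}g_1$ for any $j$. This contradicts \eqref{eq:dagger}.

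Thus $\gamma$ is a real valuation of $L$, and it is centered on $R$. Multiplying the members of a $p$-basis by $p$-th powers does not change $\dlog g$. When all $\gamma(g_i)\geq 0$, \eqref{eq:dagger} reads
\[
\gamma(\dlog g)\ge1-\sum_i\gamma(g_i).
\]
If the value group is dense, we can make the $\gamma(g_i)$ arbitrarily small. This gives $A(\gamma)\le-1$, contradicting Proposition \ref{prop:real}(b). So the value group is $\frac1b\bZ$ for some integer $b\geq1$. We can arrange that $0\le\gamma(g_i)<p$, so $A(\gamma)<\infty$, and $\gamma$ is divisorial by Proposition \ref{prop:real}(a). An adapted basis now gives $0\le A(\gamma)\le\frac1b-1$. Hence $b=1$ and $A(\gamma)=0$. This proves (a).

\medskip
\textsc{Step 5: Proof of (b).}
Suppose that the residue of $\beta$ is not a $p$-th power. Then there is a basis $g=(t,\beta,g_3,\dots,g_N)$ adapted to $\gamma$, and $\gamma(dg)=1$. The family $(a_qg^I)$ of Step 3 has lifts of the form
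\[
\tilde f_J\,t^i\,a^j\qquad(\tilde f_J\in\sR,\quad0\le i<q,\quad0\le j<q/p^e).
\]
Choose $a_1\in K$ with $v(a-a_1^{p^{e+1}})\ge1$. Put $q'=q/p^{e+1}$ and $z=a^{q'}-a_1^q$, so that $v(z)\ge q'$. For $0\le j_0<q'$ and $0\le j_1<p$, replace $a^{j_0+q'j_1}$ by $a^{j_0}z^{j_1}$. This change is unitriangular over $K^q$, so it does not affect $\widetilde W$. The new members have $\tilde v$-value at least $i+j_1q'$. Lemma \ref{lem:W}(c) yields
\[
M\ge q^{N+1}\,\frac{(q-1)+(p-1)q'}2\ge qc\Big(1+\frac{p-1}{p^{e+1}}\Big).
\]
This contradicts \eqref{eq:upper} for $\epsilon$ small and $q$ large.
\end{proof}

\subsection{Geometry of lc centers}

\begin{proposition}\label{prop:minimal}
The center of a maximal flag of $R$ is contained in every lc center of $\Spec R$. The same holds for $R^{\rm sh}$.
\end{proposition}
\begin{proof}
Let $\phi$ be a maximal flag and $v$ an lc place; in particular $\phi$ is non-empty. Apply Theorem \ref{thm:integrality} to the place $u$ associated with $\phi$ and to $\sF=v$. By \eqref{eq:associated} and Lemma \ref{lem:torus}, the resulting $\gamma$ is trivial on $\kappa(\phi)$. If $f\in\fp_v\setminus\fp_\phi$, then $\ini(f)\in\kappa(\phi)^*$ and $\gamma(\ini f)\ge v(f)>0$, which is impossible. So $\fp_v\subset\fp_\phi$.

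Now let $\phi$ be a maximal flag of $R^{\rm sh}=\varinjlim R'$. For $R'$ large, $\phi$ is the only lift of $\phi|_{R'}$. A longer flag of $R'$ would then lift to a flag extending $\phi$, so $\phi|_{R'}$ is maximal. We conclude by applying the first case to all such $R'$.
\end{proof}

\begin{proposition}\label{prop:galois}
Assume that $\fm$ is an lc center, and put $F=R/\fm$. Let $\phi$ be a maximal flag such that $F$ is separably closed in $S=\kappa(\phi)$. Let $v$ be an lc place with center $\fm$. Then the algebraic closure of $F$ in $\kappa(v)$ is purely inseparable over $F$, and it embeds into $S$ over $F$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:minimal}, the center of $\phi$ is $\fm$. Let $u$ be the associated lc place. In the notation of \S\ref{sec:integrality} we have $L=S(x,y,t)$. By Lemma \ref{lem:torus}, the lc places of $\omega_L$ are trivial on $S$ and monomial in $x,y,t$. Put $d=\dim R$.

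\medskip
\textsc{Step 1: A Galois automorphism.}
Suppose that $F$ is not separably closed in $\kappa(v)$. Choose a finite Galois extension $F'/F$ such that $F'\otimes_F\kappa(v)$ is not a field. After an \'etale extension with the same residue field, $F'$ lifts to a finite \'etale Galois extension $R'$ of $R$. The place $v$ has several lifts to $R'$, while $\phi$ and $u$ have only one. The Galois group acts on $(F'\otimes_FS)(x,y,t)$ through the coefficients, so it fixes every lc place of this field.

Changing notation, we obtain an automorphism $\sigma$ of $(R,\omega)$ that fixes $u$ and every lc place of $\omega_L$, and two distinct lc places $v$ and $v'=\sigma v$ with center $\fm$. Put $\sF=\min(v,v')$. In Steps 2 and 3 we show that this is impossible.

\medskip
\textsc{Step 2: $\hat o_\sF(h)=\hat o_v(h)$ for non-zero homogeneous $h\in h_0G$.}
By Theorem \ref{thm:integrality}, $\hat o_v(h)=\gamma(h)$ for an lc place $\gamma\ge o_v$. Since $\sigma$ fixes $\gamma$, we also have $\gamma\ge o_{v'}$. So $\hat o_{v'}(h)\le\hat o_v(h)$, and by symmetry the two are equal. Call their common value $\alpha$.

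Let $Q\subset\bR_{\ge0}^2$ be the closure of the set of $(z_1,z_2)$ for which there exist $j\ge1$ and $f\in R$ with $\ini(f)=h^j$, $v(f)\ge jz_1$ and $v'(f)\ge jz_2$. This set is compact and convex. It is stable under decreasing the coordinates, and it contains $(\alpha,0)$ and $(0,\alpha)$. For positive integers $a,b$, Theorem \ref{thm:integrality} shows that
\[
\chi(a,b):=\max_Q\min(az_1,bz_2)=\hat o_{\min(av,bv')}(h)\in\bZ .
\]
Put $\lambda=\chi(1,1)\ge\alpha/2$, and suppose that $\lambda<\alpha$. Write $\chi(j+1,j)=j\lambda+\delta_j$. Then $Q$ contains the point
\[
P_j=\Big(\lambda-\frac{\lambda-\delta_j}{j+1},\ \lambda+\frac{\delta_j}{j}\Big),
\]
and no point of $Q$ exceeds $P_j$ in both coordinates.

Moving slightly from $(\lambda,\lambda)$ towards $(0,\alpha)$ shows that $\delta_j>0$. If $\delta_j\ge\lambda$, moving slightly from $P_j$ towards $(\alpha,0)$ gives $\chi(1,1)>\lambda$. So the integers $\delta_j$ lie strictly between $0$ and $\lambda$, and there are $j<j'$ with $\delta_j=\delta_{j'}$. Choose $\rho$ with $j/j'<\rho<(j+1)/(j'+1)$. The point $(1-\rho)(\lambda,\lambda)+\rho P_j$ of $Q$ exceeds $P_{j'}$ in both coordinates. This contradiction shows that $\lambda=\alpha$.

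\medskip
\textsc{Step 3: Comparison of volumes.}
This step is in the spirit of Rees' theorem on multiplicities. By Fact \ref{fact:izumi}, there is an integer $C$ with $u\le C\sF$ on $R$. Let $V_j$ be the $F$-span of the homogeneous $h\in G$ of degree at most $Cj$ with $o_v(h)\ge j$. Define $V'_j\subset V_j$ in the same way with $o_\sF$. Then
\[
\dim_FV_j/V_j'=\mathrm{length}\big(\{v\ge j\}/\{\sF\ge j\}\big).
\]
Exchanging $v$ and $v'$ if necessary, take $f\in R$ with $v(f)>v'(f)$, and put $l=\lceil j/v(f)\rceil$. Multiplication by $f^l$ embeds $R/\{v'\ge j-lv'(f)\}$ into the quotient above. By Fact \ref{fact:izumi}, there is a $\delta>0$ such that
\begin{equation}\label{eq:gap}
\dim_FV_j/V'_j\ge\delta j^d\qquad\text{for }j\gg0 .
\end{equation}

Realize $u$ as a divisor $E$ on a normal projective modification of $\Spec R$. Then $E$ is a projective $F$-variety of dimension $d-1$. Bounding the poles of $1/\varpi$ away from $E$, we find an ample divisor $H_E$ on $E$ with $G_i\subset H^0(E,iH_E)y^i$ for all $i$. Hence $\dim_FG_i=O(i^{d-1})$, and Fact \ref{fact:fujita} applies to $V_\bullet$.

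Let $\ell=\lim_j\dim V_j/j^d$ and fix $\epsilon>0$. There is a subalgebra $U_\bullet\subset V_\bullet$ with $\dim U_j\ge(\ell-\epsilon)j^d$ for infinitely many $j$, generated by finitely many elements $h_i\in V_{j_i}$ with $i\geq1$ and $j_i\ge1$. We may take the $h_i$ homogeneous in $G$. Fix a large integer $b$. By Step 2,
\[
\hat o_\sF(h_0h_i^b)=\hat o_v(h_0h_i^b)\ge bj_i .
\]
In a monomial $\prod h_i^{n_i}$ with $\sum n_ij_i=j$, group the factors into powers $h_i^b$. There are at most $j/b$ groups, and the remainder is bounded. So for $j\gg0$,
\[
o_\sF\Big(h_0^{\lceil j/b\rceil}\prod h_i^{n_i}\Big)\ge j':=\lfloor(1-2/b)j\rfloor .
\]
These elements have degree at most $Cj'+O(j/b)$ in $G$. Discarding those of degree greater than $Cj'$ gives $\dim V'_{j'}\ge\dim U_j-O(j^d/b)$, with implied constants independent of $b$ and $\epsilon$. Therefore, for infinitely many $j$,
\[
\dim V_{j'}/V'_{j'}\le\big(\epsilon+O(1/b)+o(1)\big)j^d .
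\]
This contradicts \eqref{eq:gap}. Thus $F$ is separably closed in $\kappa(v)$.

\medskip
\textsc{Step 4: Inseparable elements.}
We return to the original notation. Let $a\in F^*$ be a $p^l$-th power in $\kappa(v)$, and suppose that it is not one in $S$. Then $a=\beta^{p^e}$ with $e<l$ and $\beta\in S\setminus S^p$. By Theorem \ref{thm:integrality}(b), $\beta$ is a $p$-th power in $\kappa(\gamma)$ for some lc place $\gamma$ of $\omega_L$. But $\kappa(\gamma)$ is purely transcendental over $S$, a contradiction.
\end{proof}

\subsection{Springs and adjunction}
Let $z$ be the generic point of an lc center $Z$, and $\bar z$ an $\Omega$-point over $z$. By Proposition \ref{prop:minimal}, every maximal flag $\phi$ of $\sO_{X,z}$ has center $z$. Let $F_\phi$ be the algebraic closure of $k(z)$ in $\kappa(\phi)$. It is a finite extension of $k(z)$.

\begin{theorem}\label{thm:spring}
As $\phi$ runs through the maximal flags of $\sO_{X,z}$, all $k(z)$-embeddings $F_\phi\to\Omega$ have the same image. We call this normal extension of $k(z)$ the \emph{spring}, and denote it by $\Spr(\bar z)$.
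\end{theorem}
\begin{proof}
Let $\phi,\psi$ be maximal flags, and embed $F_\phi$ and $F_\psi$ in $\Omega$ arbitrarily over $k(z)$. We may assume that $Z$ is not a component of $X$. Let $F_1$ be the separable closure of $k(z)$ in $F_\phi$, and $R_1$ a local \'etale extension of $\sO_{X,z}$ with residue field $F_1$.

The flag $\phi$ lifts to a maximal flag of $R_1$ with the same residue field. The flag $\psi$ has a lift whose residue field contains the compositum $F_1F_\psi$. Apply Proposition \ref{prop:galois} to the lc place associated with this lift. We find that $F_1F_\psi$ is purely inseparable over $F_1$ and embeds into $F_\phi$ over $F_1$. A purely inseparable extension has only one embedding into $\Omega$, so $F_\psi\subset F_\phi$. We conclude by symmetry.
\end{proof}

For any $\Omega$-point $\bar x$ of an lc pair, let $Z_{\bar x}$ be the smallest lc center of the strict localization at $\bar x$. It exists by Proposition \ref{prop:minimal}.

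\begin{corollary}[Adjunction]\label{cor:adjunction}
Let $(X,D+\Delta)$ be lc with $D$ reduced. Let $\bar w$ be an $\Omega$-point of the lc pair $(D^\nu,\Diff_{D^\nu}\Delta)$, and $\bar x=\nu(\bar w)$.
\begin{enumerate}
\item The map $\nu$ induces a finite surjection $Z_{\bar w}\to Z_{\bar x}$.
\item The point $\bar w$ lies over the generic point of an lc center if and only if $\bar x$ does. In that case $\Spr(\bar w)=\Spr(\bar x)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The ring $\sO^{\rm sh}_{D^\nu,\bar w}$ is the normalization of a branch of $D$ at $\bar x$. The residue of $\omega$ along this branch generates $m(K_{D^\nu}+\Diff_{D^\nu}\Delta)$. So the maximal flags at $\bar w$ are the maximal flags at $\bar x$ that begin with this branch. Proposition \ref{prop:minimal} gives (a), and hence the first claim of (b). The springs agree because they are computed in the residue field of the same flag, and $k(w)/k(x)$ is finite.
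\end{proof}

\section{Gluing theorems}

We fix a gluing datum $(X,D+\Delta,\tau)$ of dimension $n$.

\subsection{Holonomy groups}
Consider the locally finite graph with vertex set $X(\Omega)\sqcup D^\nu(\Omega)$, in which each $\bar w\in D^\nu(\Omega)$ is joined to $\nu(\bar w)$ and to $\tau(\bar w)$. Its connected components meet $X(\Omega)$ in the $R(\tau)$-classes.

Let $Z\subset D$ be an lc center and $\bar z$ an $\Omega$-point over its generic point. Let $\sC$ be the component of $\bar z$, and put $P=\Spr(\bar z)$. The involution $\tau$ is an automorphism of $(D^\nu,\Diff_{D^\nu}\Delta)$. So by Corollary \ref{cor:adjunction}, every vertex of $\sC$ lies over the generic point of an lc center and has spring $P$. In particular $\sC$ is a component of the subgraph of $P$-points, on which $\Aut_k(P)$ acts.

\begin{definition}\label{def:hol}
The \emph{holonomy group} $\Hol(Z)\subset\Aut_k(P)$ is the stabilizer of $\sC$.
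\end{definition}

The group $\Hol(Z)$ acts on $\sC$ with finite stabilizers, since $P$ is finite over the residue field of each vertex. By Theorem \ref{thm:spring}, two vertices of $\sC$ over the same scheme-theoretic point differ by an automorphism of $P$. This automorphism preserves $\sC$, so the two vertices lie in the same orbit.

\begin{theorem}\label{thm:criterion}
If $R(\tau)$ is finite, then all holonomy groups are finite. If it is not, there is an lc center $Z\subset D$ with $1\le\dim Z\le n-2$ such that $\Hol(Z)$ is infinite and finitely generated.
\end{theorem}
\begin{proof}
The first claim follows from the finiteness of stabilizers. Suppose that $R(\tau)$ is not finite. By Lemma \ref{lem:finite}, the set $X_\infty$ is non-empty and has only finitely many points of maximal dimension. Let $z$ be one of them, $\bar z$ an $\Omega$-point over it, and $\sC$ the component of $\bar z$. Clearly $z\in D$.

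We claim that $z$ is the generic point of an lc center. Let $T$ be the normalization of $Z_{\bar z}$ in an algebraic closure of its function field. It is a local scheme with a base point lifting $\bar z$. The map $T\to Z_{\bar z}$ lifts along any finite surjection from an integral scheme. Applying this repeatedly, with Corollary \ref{cor:adjunction}(a), we transport it along the edges of $\sC$. We obtain a pointed integral surjection $T\to Z_{\bar x}$ for every vertex $\bar x$.

The resulting morphisms $T\to X$ are $R(\tau)$-equivalent at the generic point of $T$. They take infinitely many values at the base point. As $X$ is separated, they also take infinitely many values at the generic point. So the generic point of $Z_{\bar z}$ maps to $X_\infty$. By maximality of the dimension it maps to $z$, which proves the claim.

Let $Z$ be the closure of $z$. All vertices of $\sC$ lie over points of dimension $\dim Z$, and those in $X(\Omega)$ lie over $X_\infty$. So they lie over finitely many scheme-theoretic points. Thus $\Hol(Z)$ acts on the infinite, connected, locally finite graph $\sC$ with finitely many orbits and finite stabilizers. It is therefore infinite and finitely generated.

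Finally, $\dim Z\ne0$, since otherwise $\Aut_k(P)$ is finite. And $\dim Z\neq n-1$, since the class of a geometric generic point of $D$ has two elements.
\end{proof}

Together with Fact \ref{fact:quotient}, this proves Theorem \ref{intro:criterion}.

\begin{corollary}\label{cor:finite}
Assume that $k\subset\overline{\bF}_p$. Then $R(\tau)$ is finite in each of the following cases.
\begin{enumerate}
\item $n\le3$.
\item $X$ is projective, and there is a line bundle $H$ with $\tau^*\nu^*H\equiv\nu^*H$ that is big on every lc center $Z\subset D$ with $2\le\dim Z\le n-2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Otherwise, take $Z$ as in Theorem \ref{thm:criterion}. A finitely generated group of $k$-points of a group scheme of finite type is finite, since it consists of points over one finite field. If $\dim Z=1$, this applies to the automorphism group of the smooth projective curve with function field $P$, and we get a contradiction. This settles (a).

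In case (b) we may now assume that $H|_Z$ is big. Over $k$, numerically trivial line bundles on projective schemes are torsion \cite[2.16]{Keel}. Replacing $H$ by a power, we get $\tau^*\nu^*H\cong\nu^*H$.

Let $\tilde Z$ be the normalization of $Z$ in $P$, and $M$ the pullback of $H$ to $\tilde Z$. Every vertex of $\sC$ extends to a finite morphism from $\tilde Z$ to $X$ or to $D^\nu$, under which $H$ pulls back to $M$. This follows by induction along the edges, because $\tilde Z$ is normal and $\nu$ is finite.

For $\sigma\in\Hol(Z)$, apply this to $\bar z$ and $\sigma\bar z$. By uniqueness of the normalization, $\sigma$ is an automorphism of $\tilde Z$, and $\sigma^*M\cong M$. As $M$ is big, $\Hol(Z)$ embeds into $\mathrm{PGL}(H^0(\tilde Z,M^l))(k)$ for a suitable $l$. So it is finite, a contradiction.
\end{proof}

\subsection{Descent of line bundles}
Assume that $R(\tau)$ is finite, with quotient $\pi\colon X\to Y$. Let $H$ be a line bundle on $X$, together with a lift of $\tau$ to an involution of $\nu^*H$. We call a local section of $H^j$ \emph{invariant} if its pullback to $D^\nu$ is invariant.

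A \emph{loop} at $\bar x\in X(\Omega)$ is a sequence $\bar w_1,\dots,\bar w_l$ in $D^\nu(\Omega)$ with $\nu(\bar w_1)=\bar x$ and $\nu(\tau\bar w_i)=\nu(\bar w_{i+1})$, the indices being taken modulo $l$. It acts by a scalar on the fiber of $H$ at $\bar x$. The component of $\bar x$ is a finite graph, so these scalars form a finitely generated group $\Lambda_{\bar x}\subset\Omega^*$. As in \cite[5.38]{Kol13}, we descend $H$ by gluing its total space.

\begin{lemma}\label{lem:descent}
If every $\Lambda_{\bar x}$ is finite, then locally on $Y$ some positive power of $H$ has an invariant generator. This holds in particular if $k\subset\overline{\bF}_p$ and $X$ is projective.
\end{lemma}
\begin{proof}
The lifted involution generates a relation on $\Spec_X\bigoplus_{j\ge0}H^j$. By hypothesis its classes are finite. By Lemma \ref{lem:finite} and Fact \ref{fact:quotient}, it has a finite quotient, which is affine over $Y$ by Chevalley's theorem. So over an affine open subset of $Y$, the algebra of sections of $\bigoplus_jH^j$ is finite over its graded subalgebra of invariant sections.

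Hence, at each point of $X$, some invariant section of positive degree does not vanish. The non-vanishing locus of this section is a union of classes, so it is the preimage of an open subset of $Y$.

If $X$ is projective, the loops of length $l$ are the $\Omega$-points of a closed subscheme of $(D^\nu)^l$. The scalar attached to a loop is a regular function on this projective scheme, so its values are algebraic over $k$. If $k\subset\overline{\bF}_p$, they are roots of unity, and $\Lambda_{\bar x}$ is finite.
\end{proof}

\begin{proposition}\label{prop:slc}
Assume that $k\subset\overline{\bF}_p$ and that $R(\tau)$ is finite. If $X$ is projective, or if $n\le3$, then $(Y,\Delta_Y)$ is slc.
\end{proposition}
\begin{proof}
Take $H=\omega_X^{[m]}(mD+m\Delta)$ with $m$ even and sufficiently divisible. By adjunction, $\tau$ acts naturally on $\nu^*H$. We claim that all the groups $\Lambda_{\bar x}$ are finite. For $X$ projective this is part of Lemma \ref{lem:descent}.

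Let $n\le3$. If $\bar x$ lies over a closed point, then $\Lambda_{\bar x}\subset\overline{\bF}_p^{\,*}$, so it is finite. Otherwise $K_Y+\Delta_Y$ is $\bQ$-Cartier at $\pi(\bar x)$ by Fact \ref{fact:quotient}(b). A power of $H$ then has an invariant generator there, and again $\Lambda_{\bar x}$ is finite.

By Lemma \ref{lem:descent}, locally on $Y$ some $H^j$ has an invariant generator. By Fact \ref{fact:quotient}(b) it descends to a section of $\omega_Y^{[jm]}(jm\Delta_Y)$. This section generates in codimension one, hence everywhere by the $S_2$ property. So $K_Y+\Delta_Y$ is $\bQ$-Cartier, and the pair is slc.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{intro:threefolds}]
For a gluing datum of dimension three, $R(\tau)$ is finite by Corollary \ref{cor:finite}(a), and the quotient is slc by Proposition \ref{prop:slc}. By Fact \ref{fact:quotient}, this construction is inverse to normalization.
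\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:polarized}]
The pullback of an ample line bundle from a projective slc pair satisfies the stated condition. Conversely, let $H$ be ample with $\tau^*\nu^*H\equiv\nu^*H$. By Corollary \ref{cor:finite}(b) and Proposition \ref{prop:slc}, the quotient $(Y,\Delta_Y)$ exists and is a proper slc pair.

It remains to show that $Y$ is projective. As before, we may assume that $\tau^*\nu^*H\cong\nu^*H$. Then $\nu^*H^2\cong\nu^*H\otimes\tau^*\nu^*H$ carries an involution lifting $\tau$. By Lemma \ref{lem:descent}, a power of $H$ has invariant generators locally on $Y$. Their ratios are invariant units, so this power is the pullback of a line bundle on $Y$. That line bundle is ample, because $\pi$ is finite and surjective. Fact \ref{fact:quotient} again shows that the two constructions are mutually inverse.
\end{proof}

\begin{remark}\label{rem:insep}
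Let $p=2$. By \cite[\S\S 3.1, 3.5]{Pos}, an arbitrary slc pair is obtained from one with separable nodes as follows. One chooses some boundary components of coefficient one, and in the function field of each a subfield containing $k$ over which it is purely inseparable of degree two. Every such choice is allowed. The resulting morphism factors the Frobenius, so it affects neither projectivity nor the $\bQ$-Cartier property. Theorems \ref{intro:threefolds} and \ref{intro:polarized} therefore extend to inseparable nodes, once these choices are added to the gluing datum.
\end{remark}

\section{Examples}

The following examples, in the style of \cite[\S 9.4]{Kol13}, show that our hypotheses cannot be relaxed.

\begin{example}[The field]\label{ex:fano}
Let $X=\bP^3$ and $D=(x_2=0)+(x_3=0)$, so that $-(K_X+D)$ is ample. On each plane the different is the line $\ell=(x_2=x_3=0)$. For $\lambda\in k^*$, let $\tau$ act on the two planes by
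\[
[x_0:x_1:x_3]\mapsto[x_1:x_0:x_3],\qquad[x_0:x_1:x_2]\mapsto[\lambda x_1:\lambda^{-1}x_0:x_2].
\]
In the coordinate $x=x_0/x_1$, the group $\Hol(\ell)$ is generated by $x\mapsto1/x$ and $x\mapsto\lambda^2/x$. So the quotient exists exactly when $\lambda$ is a root of unity. If $k$ is not algebraic over $\bF_p$, Theorems \ref{intro:threefolds} and \ref{intro:polarized} both fail. Products with $\bP^{n-3}$ give Fano examples in every dimension $n\ge3$.
\end{example}

\begin{example}[The polarization]\label{ex:fourfold}
Let $E$ be an elliptic curve over $\bF_p$, and let $\ell_1,\ell_2\subset\bP^2$ be distinct lines. Put $X=E^2\times\bP^2$ and $D=E^2\times(\ell_1+\ell_2)$. Let $\tau$ act trivially on the lines. On $E^2$, let it act by $(a,b)\mapsto(b,a)$ for the first component, and by $(a,b)\mapsto(a,2a-b)$ for the second. The product of these involutions is a non-trivial unipotent element of $\mathrm{GL}_2(\bZ)\subset\Aut(E^2)$. So the lc center $E^2\times(\ell_1\cap\ell_2)$ has infinite holonomy, and the quotient does not exist. Products with $\bP^{n-4}$ give examples in every dimension $n\ge4$.
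\end{example}

Combining these examples with Theorem \ref{intro:threefolds} and \cite[Theorem 1]{Pos}, we obtain the exact range in which gluing is unconditional.

\begin{corollary}
Let $k$ be a perfect field of characteristic $p>0$, and let $n\ge2$. Every gluing datum of dimension $n$ over $k$ is the normalization of an slc pair if and only if either $n=2$, or $n=3$ and $k$ is algebraic over $\bF_p$.
\end{corollary}

\end{document}
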